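\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\red}{{\operatorname{red}}}

\begin{document}

\title[Reduction through curves of genus 0]{Semi-log-canonical reduction
through curves of genus 0}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $k$ is a field of characteristic 0, and a variety is an
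integral separated $k$-scheme of finite type.

\subsection{Prologue: families with semi-log-canonical fibers}
This note gives a simpler proof of the following result of Abramovich
(\cite{Ab}, Theorem 1.1.1).

\begin{theorem}\label{Th:main}
Suppose $X$ and $B$ are projective varieties and $X\to B$ is a morphism
whose generic fiber is geometrically integral. One can find an alteration
$B_1\to B$, a modification $Y$ of the main component of $X\times_BB_1$,
and a reduced divisor $D$ on $Y$ with these properties:
\begin{enumerate}
\item $Y$ and $D$ are flat over $B_1$;
\item $(Y,D)$ is log-canonical;
\item $(Y_b,D_b)$ is semi-log-canonical for all $b\in B_1$.
\end{enumerate}
\end{theorem}

The proof also makes $B_1$ smooth, $Y$ Cohen--Macaulay and $K_Y+D$ Cartier.
It uses no stacks, group actions or toroidal geometry, and the only curves
that it degenerates have genus 0.

\subsection{The earlier proofs}
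In \cite{Ab} the theorem is deduced from the properness of the stack of
twisted stable maps \cite{AV}, applied repeatedly with the preceding moduli
stack as target. One then studies the singularities of a tower of twisted
curves and of its coarse space.

The other approach goes through the weak semistable reduction of Abramovich
and Karu \cite{AK}; see also \cite{ADK}. It needs equivariant stable
reduction in arbitrary genus, blowings up which make the group action
toroidal, a quotient and a toroidal resolution. Polyhedral subdivisions
then make the morphism equidimensional, and a Kawamata cover makes its
fibers reduced. The stronger results of \cite{ATW} and \cite{ALT} require,
respectively, a relative principalization algorithm and deeper polyhedral
combinatorics.

\subsection{Changing the curves}
Like \cite{Ab} and \cite{AK}, we follow de Jong \cite{J} in fibering by
curves. Our closest model, however, is the proof of weak resolution by
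Bogomolov and Pantev \cite{BP}, explained in \cite{Pa}. They use a trick of
Belyi \cite{Be} to present the generic curve as a cover of $\PP^1$ branched
at rational points only. They then degenerate the pointed line instead of
the curve, and normalize.

We run their construction over a base, and we do not resolve the
intermediate varieties. The result is a tower in which families of nodal
curves alternate with finite maps, so it is automatically equidimensional.
Its singularities are controlled by one property: the log-canonical sheaf
is locally generated by a wedge product of forms $du/u$. This property
passes up both kinds of steps. It also forces the rational maps we need to
be morphisms (Lemma \ref{Lem:extend}), so nothing has to be blown up along
the way. The cost is that our model depends on more choices than the
plurifibration used in \cite{Ab}.

\subsection{The setup}\label{Sec:setup}
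We take $k$ algebraically closed, except in \ref{Sec:twisted},
\ref{Sec:proof-main} and \ref{Sec:proof-twisted}. Pullbacks of functions
and forms are left implicit. For nonzero rational functions $u_i$ put
$\dlog u_i=du_i/u_i$ and
$$\{u_1,\ldots,u_n\}=\dlog u_1\wedge\cdots\wedge\dlog u_n .$$
On a variety of dimension $n$, a {\em dlog form} is a nonzero form
$c\,\{u_1,\ldots,u_n\}$ with $c\in k$. We use two elementary facts.

\begin{enumerate}
\item[\bf F1.] {\em A dlog form has at most a simple pole along any prime
divisor $F$ of any normal model. If it has a pole, its residue is a dlog
form on $F$.}

Indeed, a monomial substitution from $GL_n(\mathbb Z)$ changes the form by
a sign and achieves $\ord_Fu_i=0$ for $i\ge2$. In particular, a normal pair
$(Y,\Delta)$ is log-canonical whenever $\cO(K_Y+\Delta)$ is locally
generated by a dlog form: the discrepancies are the orders of that form.

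\item[\bf F2.] {\em Let $Y'\to Y$ be a finite surjection of normal
varieties, \'etale outside a reduced divisor $\Delta\subset Y$ with reduced
preimage $\Delta'$. A local generator of $\cO(K_Y+\Delta)$ pulls back to a
local generator of $\cO(K_{Y'}+\Delta')$.}

This is checked in codimension 1, where it is the formula
$\dlog(t^e)=e\dlog t$.
\end{enumerate}

\subsection{Classical tools}
Besides basic duality theory, we quote the following.
\begin{enumerate}
\item[\bf T1.] (Hironaka \cite{Hi}.) Given a proper closed subset of a
projective variety $B$, there is a birational morphism $S\to B$, with $S$
smooth and projective, under which its preimage lies in a simple normal
crossings divisor. We apply this to the base only.
\item[\bf T2.] (Knudsen \cite{Kn}.) For $n\geq3$, stable $n$-pointed curves
of genus 0 have a projective fine moduli space $\overline M_{0,n}$.
\item[\bf T3.] (Kawamata \cite{Ka}, Theorem 17; \cite{La}, 4.1.12.) Let $E$
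be a simple normal crossings divisor on a smooth projective variety $S$,
and let $N\geq1$. There is a finite surjection $\rho:S_1\to S$, with $S_1$
a smooth variety, such that $(\rho^*E)_\red$ has simple normal crossings
and $N$ divides all multiplicities of $\rho^*E$.
\item[\bf T4.] (Abhyankar's lemma; \cite{St}, Tag 0BRM.) Let a field
$L_1L_2$ be a compositum of extensions $L_1,L_2$ of $L$, with $L_2/L$
finite. Give it a discrete valuation of residue characteristic 0,
nontrivial on $L$. If the ramification index $e(L_1/L)$ divides $e(L_2/L)$,
then $e(L_1L_2/L_2)=1$.
\item[\bf T5.] (Elkik's theorem; \cite{KM}, 5.22 and 5.10.) If $(Y,\Theta)$
is Kawamata log-terminal for some effective $\mathbb Q$-divisor $\Theta$,
then $Y$ is Cohen--Macaulay.
\end{enumerate}

\subsection{The outcome: dlog models}
Let $S$ be a smooth projective variety with a reduced simple normal
crossings divisor $E$. Let $Y$ be a normal projective variety with a
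reduced divisor $\Delta$. Let $f:Y\to S$ be a surjection with geometrically
integral generic fiber, all of whose fibers have dimension $d$. We call
$f:(Y,\Delta)\to(S,E)$ a {\em dlog model} if the following hold.
\begin{enumerate}
\item[\bf M1.] $\Delta$ is the support of an effective Cartier divisor. It
contains $f^{-1}(E)$, its other components dominate $S$, and
$Y\setminus\Delta$ is smooth over $S$.
\item[\bf M2.] $Y$ is covered by open sets $W$ on which $\cO(K_Y+\Delta)$
has a generator
$$\theta\wedge\eta,\qquad \eta=\{u_1,\ldots,u_d\},$$
where $\theta$ is a local generator of $\cO(K_S+E)$ and the $u_i$ are units
on $W\setminus\Delta$.
\end{enumerate}
In local coordinates with $E=(t_1\cdots t_s=0)$ we may take
$$\theta=\{t_1,\ldots,t_s,1+t_{s+1},\ldots,1+t_m\}.$$
So $\cO(K_Y+\Delta)$ is locally generated by a dlog form whose entries are
units off $\Delta$. By F1, the pair $(Y,\Delta)$ is log-canonical.

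\subsection{Main results: dlog version}
Theorem \ref{Th:main} is the combination of three statements.

\begin{proposition}\label{Prop:exist}
For $X\to B$ as in Theorem \ref{Th:main}, there is a dlog model
$(Y,\Delta)\to(S,E)$ with compatible birational morphisms $Y\to X$ and
$S\to B$.
\end{proposition}

\begin{proposition}\label{Prop:reduce}
Let $f:(Y,\Delta)\to(S,E)$ be a dlog model. There is a finite surjection
$S_1\to S$ such that $f_1:(Y_1,\Delta_1)\to(S_1,E_1)$ is a dlog model with
$f_1^*E_1$ reduced. Here $Y_1$ is the normalized main component of
$Y\times_SS_1$, and $\Delta_1,E_1$ are the reduced preimages of $\Delta,E$.
\end{proposition}

\begin{proposition}\label{Prop:fibers}
Let $f:(Y,\Delta)\to(S,E)$ be a dlog model with $f^*E$ reduced, and put
$D=\Delta-f^*E$. Then $Y$ is Cohen--Macaulay, $K_Y+D$ is Cartier, and
$(Y,D)\to S$ has properties {\rm(1)--(3)} of Theorem \ref{Th:main}.
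\end{proposition}

\subsection{Main results: twisted version}\label{Sec:twisted}
Our proof bypasses the existence theorem for canonical twisted models
(\cite{Ab}, Theorem 1.7.1). That theorem has independent interest, so we
prove it as well.

Let $K_0\supset\cdots\supset K_d=k$ be fields, where $K_i$ is the function
field of a smooth, projective, geometrically connected curve $C_i$ over
$K_{i+1}$. Fix a morphism $\Spec K_0\to\cM_0$ to a proper Deligne--Mumford
stack with projective coarse space. A {\em twisted stable plurifibered map}
is a tower $\cX_0\to\cdots\to\cX_d=\Spec k$ with morphisms $\cX_i\to\cM_i$
which make each $\cX_i/\cX_{i+1}$ a family of balanced twisted stable maps
with unordered markings. Here $\cM_{i+1}$ is the stack classifying such
maps to $\cM_i$ with the relevant discrete invariants. It is again a proper
Deligne--Mumford stack with projective coarse space (\cite{AV}, Theorem
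1.4.1).

\begin{theorem}\label{Th:twisted}
Assume one of the following:
\begin{enumerate}
\item[\bf G1.] $\Spec K_0$ is finite over its image in $\cM_0$;
\item[\bf G2.] $C_0,\ldots,C_{d-2}$ have genus $>1$, and so does $C_{d-1}$
unless $C_{d-2}$ is nonisotrivial;
\item[\bf G3.] $K_0/k$ is of general type.
\end{enumerate}
Then the given data extend canonically to a twisted stable plurifibered map
in which each $\cX_i$ is irreducible and has function field $K_i$.
\end{theorem}

The stacks of \cite{AV} are part of this statement, so the gain here is
smaller. We keep the construction of \cite{Ab}, and replace the case
analysis for stability by a single argument.

\section{Proofs}

\subsection{Proof of Proposition \ref{Prop:exist}}
We need two lemmas.

\begin{lemma}\label{Lem:extend}
Let $K$ be a function field over $k$ and $\varphi:\Spec K\to V$ a morphism
to a projective variety. There is a finite set $\Phi(\varphi)\subset K^*$
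with the following property. If $(Y,\Delta)\to(S,E)$ is a dlog model with
$k(Y)=K$, and $\Phi(\varphi)$ consists of units on $Y\setminus\Delta$, then
$\varphi$ extends to a morphism $Y\to V$.
\end{lemma}

{\em Proof.} We first claim that {\em if $u$ and $1-u$ are units on
$Y\setminus\Delta$, then $u$ defines a morphism $Y\to\PP^1$.} Near a closed
point $y$, take a generator $\alpha=\{v_1,\ldots,v_n\}$ of
$\cO(K_Y+\Delta)$ whose entries are units off $\Delta$. Write
$$\dlog u=\sum g_i\dlog v_i,\qquad \dlog(1-u)=\sum h_i\dlog v_i$$
with $g_i,h_i\in K$. Replacing the entry $v_i$ of $\alpha$ by $u$ gives
$g_i\alpha$. This form is regular off $\Delta$ and has at most simple
poles, so $g_i\in\cO_{Y,y}$. Likewise $h_i\in\cO_{Y,y}$.

If $u$ is a unit at $y$ there is nothing to prove. Otherwise, since $Y$ is
normal, $\ord_Fu\neq0$ for some prime divisor $F$ through $y$. Taking
residues along $F$ gives
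$$\ord_Fu=\sum(\ord_Fv_i)\,g_i|_F,$$
so some $g_i$ is nonzero at $y$. Then $u/(u-1)=h_i/g_i$ is regular at $y$.
Since $u\mapsto u/(u-1)$ is an automorphism of $\PP^1$, the claim follows.

Now embed $V$ in a projective space, and let $x_0,\ldots,x_N\in K^*$ be the
nonzero homogeneous coordinates of $\varphi$. Let $\Phi(\varphi)$ consist
of the nonzero functions among the $x_i/x_j$ and $1-x_i/x_j$. By the claim,
for any $y\in Y$ and any $i,j$, one of $x_i/x_j$ and $x_j/x_i$ lies in
$\cO_{Y,y}$. Hence some $x_j$ divides all the others, and $\varphi$ is
regular at $y$. \qed

\begin{lemma}[Belyi]\label{Lem:belyi}
Let $Z$ be a finite set of closed points on a regular integral projective
curve $C$ over a field $L$ of characteristic $0$. There is a finite
morphism $x:C\to\PP^1_L$ such that its branch points and the points of
$x(Z)$ are all $L$-rational.
\end{lemma}

{\em Proof.} Start with any finite $x$. Let $p$ be the monic squarefree
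polynomial vanishing at those branch points and points of $x(Z)$ which are
not rational. If $p\ne1$, replace $x$ by $p(x)$. The offending points go to
$0$, and rational points go to rational points. The new finite branch
points are images of zeros of $p'$, so their total degree is less than
$\deg p$. Conclude by induction on $\deg p$. \qed

\medskip
By Lemma \ref{Lem:extend} applied to $\Spec k(X)\to X$, it suffices to
prove:
\begin{quote}\em
Let $K$ be a finitely generated extension of $k(B)$ in which $k(B)$ is
algebraically closed, and let $\Phi\subset K^*$ be finite. There is a dlog
model $(Y,\Delta)\to(S,E)$ with function fields $K\supset k(B)$, such that
$S\to B$ is a morphism and $\Phi$ consists of units on $Y\setminus\Delta$.
\end{quote}
We use induction on the transcendence degree $d$ of $K/k(B)$. For $d=0$ we
have $K=k(B)$, and T1 provides $(Y,\Delta)=(S,E)$. Let $d>0$.

{\sc The generic curve.} Choose an intermediate field $L$ over which $K$
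has transcendence degree 1. Apply Lemma \ref{Lem:belyi} to the curve of
$K/L$ and the zeros and poles of $\Phi$. We get $x\in K$ and distinct
$a_1,\ldots,a_r\in L$, where we may assume $r\ge2$, with the following
property. For $q=\prod(x-a_i)$, the integral closure of $L[x,1/q]$ in $K$
is finite \'etale over that ring, and contains $\Phi$ among its units.

Spread this out. There are a finitely generated $k$-algebra $A$ with
fraction field $L$, containing all $a_i$ and $(a_i-a_j)^{-1}$ for $i\ne j$,
and a finite \'etale $A[x,1/q]$-algebra $R$ with fraction field $K$, such
that $\Phi\subset R^*$.

{\sc The inductive hypothesis.} Let $\mu:\Spec L\to\overline M_{0,r+1}$
classify $(\PP^1_L;a_1,\ldots,a_r,\infty)$. Apply the hypothesis to $L$ and
the union of $\Phi(\mu)$ with a finite set of nonzero generators of $A$. We
obtain a dlog model $(T,\Gamma)\to(S,E)$ such that $T^\circ=T\setminus\Gamma$
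maps to $\Spec A$ and, by Lemma \ref{Lem:extend}, $\mu$ extends to $T$.

{\sc Construction of $Y$.} Let $\pi:P\to T$ be the resulting stable curve,
with sections $\sigma_1,\ldots,\sigma_r,\sigma_\infty$. Let $\Sigma$ be the
sum of these sections and $\Delta_P=\Sigma+\pi^{-1}(\Gamma)$. The $a_i-a_j$
are units on $T^\circ$, so over $T^\circ$ this curve is
$(T^\circ\times\PP^1;a_1,\ldots,a_r,\infty)$. Thus $P\setminus\Delta_P$ is
the locus $q\neq0$ in $T^\circ\times\bbA^1$. The nodes of the fibers form a
subset of codimension $\geq2$ in $P$, and $P$ is normal by Serre's
criterion.

Let $Y$ be the normalization of $P$ in $K$, and $\Delta$ the reduced
preimage of $\Delta_P$. Then
$$Y\setminus\Delta=T^\circ\times_{\Spec A}\Spec R,$$
because the right side is finite \'etale over $P\setminus\Delta_P$ with
generic fiber $\Spec K$. Hence $Y\setminus\Delta$ is smooth over $S$, and
$\Phi$ consists of units on it. The morphism $Y\to P$ is finite, $\pi$ is
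flat, and $\Sigma$ is a Cartier divisor whose components dominate $T$. So
the fibers of $Y\to S$ have dimension $d$, and the rest of M1 is inherited
from $(T,\Gamma)$.

{\sc The generator.} On each fiber of $\pi$, the sheaf
$\omega(\sigma_i+\sigma_\infty)$ has $h^1=0$ and $h^0=1$. Its sections are
the multiples of the following form. On each component of the chain joining
$\sigma_i$ to $\sigma_\infty$ it is $dz/z$, where the chain enters at $z=0$
and leaves at $z=\infty$. On the other components it is zero. By cohomology
and base change, $\omega_{P/T}(\sigma_i+\sigma_\infty)$ has a unique
section with residue 1 along $\sigma_i$. Looking at the generic fiber, we
see that this section is $\dlog(x-a_i)$.

Let $p\in P$ be a closed point. By stability we can choose $i$ as follows.
If $p$ is marked, it lies on $\sigma_i$ or $\sigma_\infty$; if $p$ is a
node, it separates $\sigma_i$ from $\sigma_\infty$; otherwise $p$ lies on
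the chain joining them. In each case $\dlog(x-a_i)$ generates
$\omega_{P/T}(\Sigma)$ at $p$. If $\theta\wedge\eta$ is a generator of
$\cO(K_T+\Gamma)$ at $\pi(p)$ as in M2, then
$$\theta\wedge\eta\wedge\dlog(x-a_i)$$
generates $\cO(K_P+\Delta_P)$ near $p$. Indeed this can be checked in
codimension 1, where $\pi$ is smooth. By F2 the same form generates
$\cO(K_Y+\Delta)$ above $p$. Since $x-a_i$ is a unit off $\Delta$, we have
M2. \qed

\subsection{Proof of Proposition \ref{Prop:reduce}}
Take $\rho:S_1\to S$ as in T3, with $N$ a common multiple of the
multiplicities of $f^*E$. The morphism $Y_1\to Y$ is finite, and
$Y_1\setminus\Delta_1=(Y\setminus\Delta)\times_SS_1$ because the latter is
smooth over $S_1$. So the fibers of $f_1$ have dimension $d$, and M1 holds.

Any component $F$ of $f_1^{-1}(E_1)$ therefore maps onto a prime divisor in
each of $Y$, $S_1$ and $S$. Apply T4 to $\ord_F$, with $L=k(S)$,
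$L_1=k(Y)$ and $L_2=k(S_1)$. It shows that $F$ has multiplicity 1 in
$f_1^*E_1$.

For M2, let $\theta\wedge\eta$ be a local generator on $Y$ and $\theta_1$ a
local generator of $\cO(K_{S_1}+E_1)$. It is enough to show that
$\theta_1\wedge\eta$ generates $\cO(K_{Y_1}+\Delta_1)$ in codimension 1.
Off $\Delta$, the form $\eta$ generates $\Omega^d_{Y/S}$, and this persists
under base change. That settles the points off $\Delta_1$. A generic point
of $\Delta_1$ lies over the generic point of $S$ or of a component of $E$.
Over a neighborhood of such a point, $\rho$ is \'etale outside $E$, hence
$Y_1\to Y$ is \'etale outside $\Delta$. There F2 shows that $\theta$ is a
unit multiple of $\theta_1$, and that $\theta\wedge\eta$ generates
$\cO(K_{Y_1}+\Delta_1)$. \qed

\subsection{Proof of Proposition \ref{Prop:fibers}}
We reach the fibers by taking residues, one coordinate at a time.

Let $Z$ be a reduced, pure-dimensional Cohen--Macaulay $k$-scheme of finite
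type, with normalization $\nu:Z^\nu\to Z$. View its dualizing sheaf
$\omega_Z$ as a sheaf of rational top forms. We recall the following from
duality theory (\cite{BH}, \S3.3; \cite{KM}, \S5.5). The sheaf $\omega_Z$
is Cohen--Macaulay, its endomorphism sheaf is $\cO_Z$, and its largest
$\nu_*\cO_{Z^\nu}$-submodule is $\nu_*\omega_{Z^\nu}$. If $t=0$ defines a
reduced Cartier divisor $H$, then $\omega_H=\Res(t^{-1}\omega_Z)$.

For a reduced divisor $D$, the pair $(Z,D)$ is semi-log-canonical when $Z$
is at worst nodal in codimension 1 and regular at the generic points of
$D$, the divisor $K_Z+D$ is $\mathbb Q$-Cartier, and $(Z^\nu,C+D^\nu)$ is
log-canonical (\cite{Ko1}, 5.10). Here $C$ is the conductor divisor and
$D^\nu$ is the transform of $D$.

\begin{lemma}\label{Lem:slice}
With $Z$ as above, let $D\subset Z$ be a closed subscheme with ideal $I$,
and let $t_1,\ldots,t_c$ be regular functions. Suppose that
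$$\omega_Z=I\,t_1\cdots t_c\,\alpha,$$
where $\alpha$ is a dlog form on each component of $Z$. Then, along their
common zero scheme $Z_0$, the $t_i$ form a regular sequence on both $Z$ and
$D$, and $(Z_0,D\cap Z_0)$ is semi-log-canonical.
\end{lemma}

{\em Proof.} Put $J=I\,t_1\cdots t_c$, and let $z$ be a point of
codimension 1 with $J_z\subset\fm_z$. By F1 the forms in
$J_z\alpha=\omega_{Z,z}$ have no poles on $Z^\nu$ above $z$. So
$\omega_{Z,z}=(\nu_*\omega_{Z^\nu})_z$ is a module over the normalization
of $\cO_{Z,z}$. Its endomorphism ring is $\cO_{Z,z}$, which is therefore
normal. Since $\alpha$ has at most a simple pole, we conclude:
\begin{equation}\tag{$*$}
Z\text{ is regular at }z,\quad J_z=\fm_z,\quad\text{and $\alpha$ has a pole
at }z.
\end{equation}
Also $I\cong\omega_Z$ is a Cohen--Macaulay sheaf with full support. Thus
$D$, if nonempty, is Cohen--Macaulay of pure codimension 1.

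Suppose $c>0$, and let $H=(t_1=0)$. By $(*)$, at each generic point of $H$
the function $t_1$ is a uniformizer and $I$ is the unit ideal. So $H$ is
generically reduced, hence reduced since it is Cohen--Macaulay. It contains
no component of $D$, so $t_1$ is a nonzerodivisor on $D$. Moreover
$$\omega_H=(I\cO_H)\,t_2\cdots t_c\,\Res\alpha,$$
and $\Res\alpha$ is a dlog form on each component of $H$, by $(*)$ and F1.
Passing to $(H,D\cap H)$ reduces us by induction to the case $c=0$.

Let $c=0$. By $(*)$, at the generic points of $D$ the scheme $Z$ is regular
and $D$ is reduced. The equality $\omega_Z=I\alpha$ then says that
$\omega_Z(D)$ is free with generator $\alpha$. Let $z$ be a singular point
of codimension 1, with local ring $\cO$, normalization $\widetilde\cO$ and
conductor $\fc$. As $z\notin D$, the ring $\cO$ is Gorenstein and
$(\nu_*\omega_{Z^\nu})_z=\fc\alpha$. By F1 the ideal $\fc$ is radical in
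$\widetilde\cO$, so $\fc=\fm_z$. Gorenstein duality gives
$$\operatorname{length}_\cO(\widetilde\cO/\fc)
=2\operatorname{length}_\cO(\cO/\fc)=2 .$$
Thus $\cO$ is obtained from $\widetilde\cO$ by gluing a reduced subscheme
of degree 2 to a point; that is, $z$ is a node. We have also seen that
$\alpha$ generates $\cO(K_{Z^\nu}+C+D^\nu)$, so $(Z^\nu,C+D^\nu)$ is
log-canonical by F1. \qed

\medskip
We now prove the proposition. The pair $(Y,\Delta)$ is log-canonical, and
$K_Y+\Delta$ and $f^*E$ are Cartier. So $K_Y+D$ is Cartier and $(Y,D)$ is
log-canonical.

Let $G$ be an effective Cartier divisor with support $\Delta$, and let
$\epsilon>0$ be small and rational. Passing from $\Delta$ to
$\Delta-\epsilon G$ raises the discrepancy of every divisor centered in
$\Delta$, and $Y\setminus\Delta$ is smooth. Hence $(Y,\Delta-\epsilon G)$
is Kawamata log-terminal, and $Y$ is Cohen--Macaulay by T5.

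Let $b\in S$ be any point. Choose regular parameters $t_1,\ldots,t_c$ of
$\cO_{S,b}$, and units $t_{c+1},\ldots,t_m$ lifting a transcendence basis
of $k(b)/k$. The form $t_1\cdots t_c\{t_1,\ldots,t_m\}$ generates
$\omega_S$ near $b$. By M2 and the equality $\Delta=D+f^*E$, near any point
of $Y_b$ we have
$$\omega_Y=I_D\,t_1\cdots t_c\,\{t_1,\ldots,t_m\}\wedge\eta .$$
So Lemma \ref{Lem:slice} applies. The parameters $t_1,\ldots,t_c$ form a
regular sequence on $Y$ and on $D$, so both are flat over $b$ by the local
criterion. The pair they cut out is semi-log-canonical, and $(Y_b,D_b)$ is
a localization of that pair. \qed

\subsection{Proof of Theorem \ref{Th:main}}\label{Sec:proof-main}
If $k$ is algebraically closed, apply Propositions \ref{Prop:exist},
\ref{Prop:reduce} and \ref{Prop:fibers} in turn, and take $B_1=S_1$. The
morphisms $Y_1\to Y\to X$ and $Y_1\to B_1$ exhibit $Y_1$ as a modification
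of the main component of $X\times_BB_1$.

For general $k$, do this over an irreducible component of $B_{\bar k}$. The
resulting varieties and morphisms are defined over a finite extension of
$k$, and all the asserted properties can be checked over $\bar k$. Regarded
as a $k$-variety, the base so obtained is an alteration of $B$. \qed

\subsection{Proof of Theorem \ref{Th:twisted}}\label{Sec:proof-twisted}
Suppose that $\Spec K_i\to\cM_i$ has been defined for some $i<d$, and let
$M_i$ be the coarse space of $\cM_i$.

{\sc Construction.} The map to $M_i$ extends over $C_i$. Let $\cC_i$ be the
normalization of $C_i\times_{M_i}\cM_i$ in $\Spec K_i$, marked at its
points with nontrivial stabilizer. It is a smooth twisted curve with coarse
curve $C_i$, and it is representable over $\cM_i$. If $\cC_i\to\cM_i$ is
stable, it defines $\Spec K_{i+1}\to\cM_{i+1}$, and we continue. The last
morphism $\Spec k\to\cM_d$ gives the tower, by pulling back the universal
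curves one after another. No choices are made. Each stage is flat over the
one below, with generic fiber $\cC_i$, so it is integral with function
field $K_i$.

{\sc Stability.} Suppose $\cC_i\to\cM_i$ is unstable, and extend scalars to
an algebraic closure $\Omega$ of $K_{i+1}$. Then $C_i\to M_i$ is constant
and $2g-2+n\le0$, where $g=g(C_i)$ and $n$ is the number of markings. Being
reduced, $\cC_i$ maps to the residual gerbe of a point
$p\in\cM_i(\Omega)$. This gerbe has the finite \'etale cover $\Spec\Omega$.
Let $Q$ be a component of the pullback of that cover to $\cC_i$. By
representability $Q$ is an ordinary smooth projective curve. If $r_j$ are
the orders of the stabilizers at the markings, then
$$2g(Q)-2=\deg(Q/C_i)\Big(2g-2+\sum_{j=1}^n(1-1/r_j)\Big)\le0 .$$

Since $Q\to\cM_i$ factors through $p$, the tower over $\cC_i$ pulls back to
a product with $Q$, and its map to $\cM_0$ is constant along $Q$. So a
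model of $K_0$ over $K_{i+1}$ is covered, over $\Omega$, by curves of genus
$\le1$ which are contracted in $M_0$. This excludes G1. It excludes G3,
because general type passes to the generic fiber of a fibration and rules
out such a covering family. Under G2, the inequality $g\le1$ forces
$i=d-1$, and the product structure then makes $C_{d-2}$ isotrivial. This
contradiction finishes the proof. \qed

\subsection{Acknowledgements}
The combination of Belyi's trick with stable pointed curves of genus 0 is
taken from Bogomolov and Pantev \cite{BP}, who credit Abramovich with
suggesting those curves. The use of Kawamata's cover follows \cite{AK},
Section 5. Generating log-canonical sheaves by logarithmic derivatives of
units is familiar from Hacking, Keel and Tevelev \cite{HKT}. Lemma
\ref{Lem:extend} is an elementary relative of the extension theorems of de
Jong--Oort \cite{JO} and Mochizuki \cite{Mo}. Lemma \ref{Lem:slice} is a
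special case of the usual adjunction for semi-log-canonical pairs; see
\cite{Ko2}, Chapters 2 and 4. In \ref{Sec:proof-twisted}, the construction
and the idea of trivializing an unstable tower on a cover come from
\cite{Ab}.

\end{document}
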